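\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\CT}{CT}

\title{On Random Simplex Picking in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using his Canonical Section Integral and computer algebra, Beck found several odd moments of the volume of a random simplex in a $d$-simplex for $d\le 6$. He conjectured that in every dimension these moments are rational polynomials in $\pi^2$ of degree at most $(d-1)/2$. We prove the conjecture by evaluating the integral, for all dimensions and all odd moments, as a finite sum of iterated residues indexed by trees. The same conclusion holds for the mean volume of the convex hull of any number of points, and for all odd moments of the volume of the convex hull of $d+2$ points. In an arbitrary polytope with rational vertices, these quantities are rational combinations of multiple polylogarithms of weight at most $d-1$.
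\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Definitions}
Pick $X_0,\dots,X_n$, $n\ge d$, independently and uniformly from a convex body $K_d\subset\R^d$, and let $\Delta_n$ be the volume of their convex hull. Following Beck \cite{Beck}, we study the affine invariants
\[
v_n^{(k)}(K_d)=\frac{\E\,\Delta_n^k}{(\vol_d K_d)^k},
\]
and we write $T_d$ for a $d$-simplex. The answers will lie in two vector spaces over $\Q$. The first is
\[
\Pi_d=\Q+\Q\pi^2+\dots+\Q\pi^{2\lfloor (d-1)/2\rfloor}.
\]
The second, $\cL_w$, is spanned by $1$ and the convergent iterated integrals
\[
\int_{0<x_1<\dots<x_j<1}\ \prod_{i=1}^j\frac{dx_i}{x_i-a_i},
\qquad j\le w,\quad a_i\in\Q\setminus(0,1),\quad a_1\ne0,\quad a_j\ne1 .
\]
These are multiple polylogarithms of weight at most $w$ at rational arguments. The shuffle product gives $\cL_w\cL_{w'}\subset\cL_{w+w'}$, and $\log q\in\cL_1$ for rational $q>0$.

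\subsection{Known results}
\subsubsection{Even moments}
For even $k$, the power $\Delta_d^k$ is a polynomial in the coordinates of the points. Hence $v_d^{(k)}(P_d)$ is rational for every polytope $P_d$ with rational vertices.

\subsubsection{Odd moments}
The ball was treated in all dimensions by Kingman \cite{Kingman} and Miles \cite{Miles}, and the triangle by Reed \cite{Reed}. Klee's question \cite{Klee} about the tetrahedron was answered by Buchta and Reitzner \cite{BR92} and by Mannion \cite{Mannion}:
\[
v_3^{(1)}(T_3)=\frac{13}{720}-\frac{\pi^2}{15015}.
\]
Buchta and Reitzner \cite{BR01} then found $v_n^{(1)}(T_3)$ for all $n$, and Zinani \cite{Zinani} found the mean tetrahedron volume in a cube.

The closest earlier work is \cite{Beck}. Its main theorem, the Canonical Section Integral, writes $v_d^{(k)}(K_d)$ as a $d$-fold integral over hyperplanes $\sigma$. The integrand contains $v_{d-1}^{(k+1)}(\sigma\cap K_d)$, an even moment when $k$ is odd. Integrating case by case on a computer, Beck obtained $v_d^{(k)}(T_d)$ for $k=1$, $d\le6$, for $k=3$, $d\le5$, and for $k=5$, $d\le4$. For instance,
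\[
v_5^{(1)}(T_5)=\frac{2207}{3265920}-\frac{244129\,\pi^2}{14522729760}+\frac{73522\,\pi^4}{541513323351}.
\]
He also treated several polyhedra, where logarithms and dilogarithms appear, and the tesseract, where $\zeta(3)$ appears. The simplex $T_7$ was out of reach. In his final remarks he conjectured that
\begin{equation}\label{eq:conj}
v_d^{(k)}(T_d)\in\Pi_d\qquad\text{for all $d$ and $k$},
\end{equation}
and asked how to handle $n>d$ when $d\ge4$ or when $k>1$ is odd. For $n=d+1$ and $k=1$ there is Buchta's relation $v_{d+1}^{(1)}=\frac{d+2}2v_d^{(1)}$ \cite{Buchta}.

\subsection{New results}
\subsubsection{Main theorem}
\begin{theorem}\label{thm:main}
Let $d,n,k$ be positive integers satisfying one of the conditions
\[
\text{\rm(A)}\ \ n=d;\qquad
\text{\rm(B)}\ \ n\ge d\text{ and }k=1;\qquad
\text{\rm(C)}\ \ n=d+1\text{ and $k$ is odd}.
\]
Then
\begin{enumerate}
\item[\rm(i)] $v_n^{(k)}(T_d)\in\Pi_d$;
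\item[\rm(ii)] $v_n^{(k)}(P_d)\in\cL_{d-1}$ for every $d$-polytope $P_d$ with rational vertices.
\end{enumerate}
\end{theorem}

Case (A) of part (i) is the conjecture \eqref{eq:conj}. Case (B) answers Beck's question about $d\ge4$ for the mean volume, and case (C) answers his question about higher odd moments for $d+2$ points. Part (ii) accounts for the kinds of constants in his other tables.

Two classical quantities are covered as well. Sylvester's probability that $d+2$ points are in convex position is $1-(d+2)v_d^{(1)}$. The mean number of vertices of the hull of $n+2$ points is $(n+2)(1-v_n^{(1)})$ by Efron's identity \cite{Efron}. For the simplex, both therefore lie in $\Pi_d$.

\subsubsection{Explicit formulae for simplices}
Let $\theta=(\theta_0,\dots,\theta_d)$ be a vector of signs with $\theta_0=1$. For variables $u_0,\dots,u_d$ and $\partial_i=\partial/\partial u_i$, put
\[
\Phi_r=\sum_{i=0}^d\frac{\theta_i\,u_i^{d+r}}{\prod_{j\ne i}(u_i-u_j)},\qquad
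\Det_{k+1}\Phi=\sum_{\sigma_0,\dots,\sigma_k\in S_d}\ \prod_{j=0}^k\sgn\sigma_j\ \prod_{c=1}^d\partial_{\sigma_0(c)}\cdots\partial_{\sigma_k(c)}\Phi .
\]
Thus $\Det_2\Phi$ is $d!$ times the Hessian determinant of $\Phi$ in $u_1,\dots,u_d$.

An \emph{increasing tree} $p$ assigns to each $l\in\{1,\dots,d\}$ a parent $p(l)\in\{0,\dots,l-1\}$. Let $h_l$ be the number of descendants of $l$, counting $l$ itself. For a rational function $R$ over $\Q$, set $u_0=1$ and define
\[
\rho_p(R;\tau)=\Res_{u_1=u_{p(1)}}\Big(\frac{u_1}{u_{p(1)}}\Big)^{h_1\tau}\cdots\Res_{u_d=u_{p(d)}}\Big(\frac{u_d}{u_{p(d)}}\Big)^{h_d\tau}R .
\]
Each residue acts on everything to its right, and each power is expanded in its binomial series about $1$. Only finitely many terms matter, so $\rho_p\in\Q[\tau]$. Finally, with $\kappa_{1}(\lambda)=\pi\cot\pi\lambda$ and $\kappa_{-1}(\lambda)=\pi/\sin\pi\lambda$, let
\begin{equation}\label{eq:T}
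\cT_\theta[R]=\CT_{\tau=0}\ \sum_p\rho_p(R;\tau)\prod_{l=1}^d(-\theta_l)\,\kappa_{\theta_l\theta_{p(l)}}(h_l\tau).
\end{equation}
The sum runs over the $d!$ increasing trees, and $\CT$ is the constant term of the Laurent series.

\begin{theorem}\label{thm:explicit}
For every $d\ge1$ and every odd $k\ge1$,
\begin{equation}\label{eq:A}
v_d^{(k)}(T_d)=\frac{k!}{2^d}\Big(\frac{d!}{(d+k)!}\Big)^{d+1}\sum_\theta\cT_\theta\big[\Phi_k\Det_{k+1}\Phi_k\big].
\end{equation}
For every $n\ge d\ge1$, with $m=n+1-d$,
\begin{equation}\label{eq:B}
v_n^{(1)}(T_d)=\frac{\binom{n+1}{d}}{2^{n+1}(d+1)^d}\sum_\theta\cT_\theta\Big[\big((1+\Phi_0)^m-(1-\Phi_0)^m\big)\Det_2\Phi_1\Big].
\end{equation}
\end{theorem}

No integration remains in these formulae. They involve only finite sums and derivatives of rational and trigonometric functions.

\subsubsection{The method}
We start from Beck's idea that integration over hyperplanes turns an odd power of a determinant into an even one. For a simplex, the resulting integrand has poles only at $u_i=u_j$, and the domain is an orthant. After multiplication by $|u_1\cdots u_d|^\tau$, each of the $d$ integrations becomes a sum of residues times $\kappa_{\pm1}$. Since $\lambda\kappa_{\pm1}(\lambda)$ is an even function of $\pi\lambda$, only even powers of $\pi$ occur. One residue vanishes at $\tau=0$, and this gives the conjectured degree.

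Iterated residues with trigonometric kernels were used by Szenes \cite{Szenes} to evaluate lattice sums, and \eqref{eq:T} is an analogue for integrals. Part (ii) adapts Brown's method of integrating polylogarithms one variable at a time \cite{Brown}. We prove everything we need from both methods.

\section{Preliminaries}
\subsection{Volumes and signs}
Let $x_0,\dots,x_n$ lie in an affine hyperplane $H\subset\R^{d+1}$ that misses the origin, and suppose any $d+1$ of them are linearly independent. Normalise volume in $H$ so that a simplex has volume $|\det|$, and let $V$ be the volume of the convex hull. For any $o\in H$,
\begin{equation}\label{eq:facets}
V=\sum_{|F|=d}\det(o,x_F)\Big(\prod_{j\notin F}\one\{\det(x_j,x_F)>0\}-\prod_{j\notin F}\one\{\det(x_j,x_F)<0\}\Big).
\end{equation}
Indeed, the bracket is nonzero exactly when $x_F$ spans a facet, and the term is then the signed volume of the pyramid with apex $o$. This is a classical device for mean volumes; see \cite{BM}.

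Now let $n=d+1$, and let $M$ be the $(d+2)\times(d+1)$ matrix with rows $x_j$. Let $t_j$ be $(-1)^j$ times the minor that omits row $j$, so that $t^\top M=0$. The simplices omitting $x_j$ with $t_j>0$ triangulate the hull, and so do those with $t_j<0$. Hence $V=\frac12\sum_j|t_j|$ (compare \cite{Buchta}), and
\begin{equation}\label{eq:radon}
V^k=2^{-k}\sum_{|\beta|=k}\binom k\beta\,t^\beta\prod_{j\in B(\beta)}\sgn t_j,\qquad B(\beta)=\{j:\beta_j\text{ is odd}\}.
\end{equation}
If $k$ is odd, so is $|B(\beta)|$. The next lemma then leaves only one of the signs $\sgn t_j$ in each term.

\begin{lemma}\label{lem:sign}
Let $M$ be a real $(d+2)\times(d+1)$ matrix with signed maximal minors $t_j$, and let $M'$ be $M$ without its last column. Suppose that no maximal minor of $M$ or $M'$ vanishes. Let $t^{(j)}$ be a nonzero vector in the left kernel of $M'$ with $t^{(j)}_j=0$. Then for every set $B$ of an odd number of rows,
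\[
\prod_{j\in B}\sgn t_j=\sum_{j\in B}\sgn t_j\prod_{i\in B\setminus\{j\}}\sgn t^{(j)}_i .
\]
\end{lemma}
\begin{proof}
The left kernel $\Lambda$ of $M'$ is a plane containing $t$, and the lines $\{w\in\Lambda:w_j=0\}$ are distinct. Replace $t$ by a variable $w\in\Lambda$, keeping the $t^{(j)}$ fixed, and let $f(w)$ be the difference of the two sides. Near a nonzero multiple of $t^{(j)}$, the left side equals the $j$th summand, because $|B|-1$ is even. The other summands are constant there. So $f$ extends to a locally constant function on the connected set $\Lambda\setminus\{0\}$. Since $f$ is odd, it is zero.
\end{proof}

\subsection{Exponential coordinates}
An \emph{exponential vector} $Y$ has independent $\mathrm{Exp}(1)$ coordinates indexed by $0,\dots,d$. Let $|Y|$ be their sum. Then $X=Y/|Y|$ is uniform in the standard simplex and independent of $|Y|$. If $f$ is positively homogeneous of degree $r\ge0$, it follows that
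\begin{equation}\label{eq:radial}
\E f(Y)=\frac{(d+r)!}{d!}\,\E f(X).
\end{equation}

Let $Y_1,\dots,Y_d$ be independent exponential vectors, taken as the columns of a matrix. Let $D$ be the minor formed by rows $1,\dots,d$, and let $U=(1,U_1,\dots,U_d)$ be the vector orthogonal to all the columns. Then
\begin{equation}\label{eq:split}
\det(y,Y_1,\dots,Y_d)=D\,(U\cdot y),
\end{equation}
since both sides are linear in $y$, vanish at each $Y_c$, and agree at $e_0=(1,0,\dots,0)$. For $u=(1,u_1,\dots,u_d)$ define
\[
L_u[g]=\int_{(0,\infty)^d}g(y)\,e^{-|y|}\,\one\{y_0>0\}\,dy_1\cdots dy_d,\qquad\text{where } y_0=-\sum_{i\ge1}u_iy_i .
\]
When rows $1,\dots,d$ are fixed, row $0$ is a linear function of $(U_1,\dots,U_d)$ with Jacobian $|D|$. Therefore
\begin{equation}\label{eq:BP}
\E f(Y_1,\dots,Y_d,U)=\int_{\R^d}L_u^{\otimes d}\big[\,|D|\,f(\cdot,u)\big]\,du
\end{equation}
for nonnegative or integrable $f$. This is a form of the Blaschke--Petkantschin formula, and \eqref{eq:split} is the base-height splitting of \cite{Beck}.

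Let $\cA_d$ be the ring obtained from $\Q[u_0,\dots,u_d]$ by inverting all differences $u_i-u_j$. For a sign vector $\theta$, a multi-index $\alpha$ and an integer $r\ge-1$, put
\[
\mu_\alpha^r(u)=\alpha!\sum_{i:\,\theta_i=1}\ \Res_{z=u_i}\frac{z^{|\alpha|+d+r}}{\prod_{j=0}^d(z-u_j)^{\alpha_j+1}} .
\]
This is an element of $\cA_d$, homogeneous of degree $r$. The next lemma is a version of the B-spline formula of Curry and Schoenberg \cite{CS}. We read $s_+^0$ as $\one\{s>0\}$.

\begin{lemma}\label{lem:spline}
Let $u$ have distinct nonzero coordinates with signs $\theta_i$. Then
\[
\E\big[Y^\alpha(u\cdot Y)_+^r\big]=r!\,\mu^r_\alpha(u)\quad(r\ge0),\qquad\text{and}\qquad L_u[y^\alpha]=\mu^{-1}_\alpha(u)\quad\text{if }u_0=1 .
\]
\end{lemma}
\begin{proof}
For imaginary $w$ we have $\E[Y^\alpha e^{w\,u\cdot Y}]=\alpha!\prod_j(1-wu_j)^{-\alpha_j-1}=O(|w|^{-2})$. So the measure $\E[Y^\alpha;\,u\cdot Y\in ds]$ has a continuous density $\varphi$, given by Fourier inversion. For $s\ge0$, close the contour in the right half-plane and put $z=1/w$. This gives
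\[
\varphi(s)=\alpha!\sum_{i:\,\theta_i=1}\ \Res_{z=u_i}\frac{e^{-s/z}\,z^{|\alpha|+d-1}}{\prod_j(z-u_j)^{\alpha_j+1}} .
\]
Integrating against $s^r$ proves the first formula. If $u_0=1$, the substitution $y_0=s-\sum_{i\ge1}u_iy_i$ gives a continuous version of the same density. Its value at $s=0$ is $L_u[y^\alpha]$.
\end{proof}

\subsection{Integration by residues}
\begin{lemma}\label{lem:one}
Let $g(x)=\sum_jf_j(x)|x|^{\lambda_j}$, where the $\lambda_j\in(0,1)$ are distinct and the $f_j$ are rational functions with only real poles. Let $\epsilon=\pm1$. If $g$ is integrable on $\{\epsilon x>0\}$, then
\[
\int_{\epsilon x>0}g(x)\,dx=-\epsilon\sum_j\sum_{w\ne0}\kappa_{\epsilon\sgn w}(\lambda_j)\,|w|^{\lambda_j}\Res_{x=w}\Big(\frac xw\Big)^{\lambda_j}f_j(x).
\]
\end{lemma}
\begin{proof}
Replacing $x$ by $-x$ if necessary, assume $\epsilon=1$. The exponents are distinct modulo $1$, so the leading terms at $0$ and at $\infty$ cannot cancel. Each $f_jx^{\lambda_j}$ is therefore integrable near both ends. The individual terms may have poles on $(0,\infty)$, but their sum is meromorphic and integrable, so it has none. Hence $\int g$ equals the average of its integrals over the rays $\arg x=\pm\pi/4$, on which each term converges.

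For one term $fx^\lambda$, call these two integrals $I_\pm$. Let $\Sigma_+$ and $\Sigma_-$ be the sums of $|w|^\lambda\Res_{x=w}(x/w)^\lambda f$ over $w>0$ and over $w<0$. The residue theorem in the two sectors between the rays gives
\[
I_--I_+=2\pi i\,\Sigma_+,\qquad I_+-e^{2\pi i\lambda}I_-=2\pi i\,e^{\pi i\lambda}\,\Sigma_- .
\]
Solving, we get $\frac12(I_++I_-)=-\kappa_1(\lambda)\Sigma_+-\kappa_{-1}(\lambda)\Sigma_-$.
\end{proof}

Write $O_\theta=\{u:u_0=1,\ \theta_iu_i>0\text{ for all }i\}$.

\begin{proposition}[Tree formula]\label{prop:tree}
Let $R\in\cA_d$ be homogeneous of degree $-d-1$. Suppose that $R\,(1+|u_1\cdots u_d|^{\tau_0})$ is integrable on $O_\theta$ for some $\tau_0>0$. Then
\[
\int_{O_\theta}R\,du=\cT_\theta[R]\in\Pi_d .
\]
\end{proposition}
\begin{proof}
Fix $0<\tau<\min(\tau_0,1/d)$ and integrate $R\,|u_1\cdots u_d|^\tau$ in the order $u_d,\dots,u_1$. We claim that once $u_d,\dots,u_{l+1}$ have been integrated out, the result is almost everywhere
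\begin{equation}\label{eq:stage}
\sum_{p(l+1),\dots,p(d)}\ \prod_{j>l}(-\theta_j)\kappa_{\theta_j\theta_{p(j)}}(h_j\tau)\cdot R_{p,l}\cdot\prod_{i=1}^l|u_i|^{h_{i,l}\tau}.
\end{equation}
Here $R_{p,l}$ is obtained from $R$ by the $d-l$ innermost operations in $\rho_p$. The integer $h_{i,l}$ is the size of the tree with root $i$ in the forest with edges $\{j,p(j)\}$, $j>l$. In particular $h_{l,l}=h_l\in\{1,\dots,d\}$.

The claim is trivial for $l=d$. Suppose it holds for $l$. For almost all $u_1,\dots,u_{l-1}$, these values are distinct from each other and from $u_0$, and \eqref{eq:stage} is integrable in $u_l$ by Fubini's theorem. Each $R_{p,l}$ is rational in $u_l$, with poles only at $0,u_0,\dots,u_{l-1}$. Group the terms by the value of $h_l$ and apply Lemma~\ref{lem:one} with $\epsilon=\theta_l$. The pole $w=u_i$ has sign $\theta_i$, and it contributes the term with $p(l)=i$, including the extra factor $|u_i|^{h_l\tau}$. This is the claim for $l-1$.

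For $l=0$ we find that the sum in \eqref{eq:T} equals $\int_{O_\theta}R\,|u_1\cdots u_d|^\tau du$. By dominated convergence this tends to $\int_{O_\theta}R\,du$ as $\tau\downarrow0$. The sum is meromorphic in $\tau$, so the limit is its constant term.

It remains to show that this number lies in $\Pi_d$. For each tree,
\[
\prod_{l=1}^d(-\theta_l)\kappa_{\theta_l\theta_{p(l)}}(h_l\tau)=\tau^{-d}\sum_{s\ge0}e_{p,s}\,(\pi\tau)^{2s}\qquad\text{with }e_{p,s}\in\Q .
\]
Writing $[\tau^j]$ for a coefficient, we obtain
\begin{equation}\label{eq:coeff}
\cT_\theta[R]=\sum_{0\le 2s\le d}\pi^{2s}\sum_pe_{p,s}\,[\tau^{d-2s}]\rho_p(R;\tau).
\end{equation}
So it suffices to prove that $\rho_p(R;0)=0$, which removes the term $2s=d$. For $\tau=0$, the residue in $u_l$ maps $\cA_l$ to $\cA_{l-1}$ and raises the degree by one. After $d-1$ residues we therefore have an element of $\cA_1$ of degree $-2$. At $u_0=1$ it is $O(u_1^{-2})$ at infinity, and its only possible pole is $u_1=1$. Its residue there is zero.
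\end{proof}

\begin{example}
Let $d=3$, $\theta=(1,1,-1,-1)$ and $R=\prod_{i\le1<j}(u_i-u_j)^{-1}$. Four trees contribute, those with $p(2),p(3)\in\{0,1\}$. They have $h_1=1,2,2,3$ and $\rho_p=\tau,-2\tau,-2\tau,3\tau$. Hence
\[
\cT_\theta[R]=-\CT_{\tau=0}\frac{\pi^3\tau}{\sin^2\pi\tau}\big(\cot\pi\tau-4\cot2\pi\tau+3\cot3\pi\tau\big)=\frac{2\pi^2}3 .
\]
Direct integration gives $\int_0^\infty(x-1)^{-2}\log^2x\,dx$, which has the same value.
\end{example}

\section{Simplices}
\subsection{Signed section integrals}
Let $Y_1,\dots,Y_d,Z_1,\dots,Z_m$ be independent exponential vectors, where $m\ge0$. Let $\E_Z$ denote expectation over the $Z_j$ only.

\begin{proposition}\label{prop:signed}
Let $G$ be a polynomial over $\Q$ in the coordinates of these vectors. For every $\theta$,
\[
\E\Big[G\,\sgn D\,\prod_{j=1}^m\sgn(U\cdot Z_j)\,\one\{U\in O_\theta\}\Big]=\cT_\theta[R]\in\Pi_d,
\]
where $R$ is the rational function given on $O_\theta$ by
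\[
R(u)=L_u^{\otimes d}\Big[D\ \E_Z\Big[G\prod_{j=1}^m\sgn(u\cdot Z_j)\Big]\Big].
\]
\end{proposition}
\begin{proof}
By \eqref{eq:BP} and $|D|\sgn D=D$, the expectation is $\int_{O_\theta}R\,du$. We check the hypotheses of Proposition~\ref{prop:tree}.

Expand $DG$ into monomials. By Lemma~\ref{lem:spline}, each $Y_c$ contributes a factor $\mu^{-1}_\alpha$ and each $Z_j$ a factor $2\mu^0_\alpha-\alpha!$. So $R$ is the restriction to $u_0=1$ of some $R_0\in\cA_d$ that is homogeneous of degree $-d$. Let $D'$ be $D$ with row $1$ replaced by row $0$, and define $R_1\in\cA_d$ in the same way from $D'G$. When all columns are orthogonal to $u$, we have $u_0D'=-u_1D$. Hence $u_0R_1=-u_1R_0$ on $O_\theta$, and by homogeneity this holds identically. So $u_0$ divides the numerator of $R_0$. The function $R_0/u_0$ lies in $\cA_d$, has degree $-d-1$, and equals $R$ at $u_0=1$.

For integrability, \eqref{eq:BP} gives
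\[
\int_{O_\theta}|R|\,|u_1\cdots u_d|^\tau du\le\E\big[|G|\,|U_1\cdots U_d|^\tau\big].
\]
By Cramer's rule each $U_i$ is a polynomial divided by $D$. By the Cauchy--Schwarz inequality, the right side is finite for $0\le\tau<1/(2d)$ provided $\E|D|^{-s}<\infty$ for $0<s<1$. To see the latter, write the $j$th leading minor of $D$ as $D_j=D_{j-1}(y-c)$. Here $y$ is its last diagonal entry, which is independent of $(D_{j-1},c)$. Since $\sup_{c\in\R}\E|y-c|^{-s}<\infty$, induction on $j$ finishes the proof.
\end{proof}

We now prove Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:explicit}. The volume in \eqref{eq:facets} and \eqref{eq:radon} is normalised so that the standard simplex has volume $1$.

\subsection{Moments of a random simplex}
Even moments are rational, so let $k$ be odd. By \eqref{eq:radial} and \eqref{eq:split}, with $G=\det(Z,Y_1,\dots,Y_d)^k$,
\[
v_d^{(k)}(T_d)=\Big(\frac{d!}{(d+k)!}\Big)^{d+1}\,\E\big[G\,\sgn D\,\sgn(U\cdot Z)\big].
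\]
Proposition~\ref{prop:signed}, summed over $\theta$, proves case (A).

Its integrand here is $R=\E|u\cdot Z|^k\,L_u^{\otimes d}[D^{k+1}]$. Lemma~\ref{lem:spline}, applied to $u$ and to $-u$, gives $\E|u\cdot Z|^k=k!\,\Phi_k$. The difference $2\mu_0^k-\Phi_k$ is the divided difference of $z^{d+k}$ at $u_0,\dots,u_d$, a polynomial of degree $k$. So for $|\alpha|=k+1$ we have $\partial^\alpha\Phi_k=2\partial^\alpha\mu_0^k=2\mu_\alpha^{-1}$. Expanding each of the $k+1$ determinants now gives
\begin{equation}\label{eq:hyper}
L_u^{\otimes d}[D^{k+1}]=2^{-d}\Det_{k+1}\Phi_k ,
\end{equation}
and \eqref{eq:A} follows.

\begin{example}
Let $d=2$, $k=1$ and $\theta=(1,-1,-1)$. With $a=1-u_1$ and $b=1-u_2$,
\[
\Phi_1=\frac2{ab}+a+b-3,\qquad\Det_2\Phi_1=\frac{24}{a^4b^4}.
\]
Only the tree $p(1)=p(2)=0$ contributes. A factor $a^{-j}$ or $b^{-j}$ yields $(-1)^j\binom\tau{j-1}\pi/\sin\pi\tau$, which tends to $1/(j-1)$. So $\cT_\theta=24\big(\frac2{16}+\frac26-\frac39\big)=3$. By symmetry the other two nonconstant sign vectors give the same value, and the constant one gives $0$. Formula \eqref{eq:A} returns the classical value $\frac14\cdot\frac1{27}\cdot9=\frac1{12}$.
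\end{example}

\subsection{Mean volume for any number of points}
Take expectations in \eqref{eq:facets} with $o=e_0$. Each term has degree $1$ in the $d$ points of $F$ and degree $0$ in the other $m=n+1-d$ points. By \eqref{eq:radial} and \eqref{eq:split},
\[
v_n^{(1)}(T_d)=\frac{\binom{n+1}d}{(d+1)^d}\,\E\Big[D\sgn D\,\Big(\prod_{j=1}^m\frac{1+\sgn(U\cdot Z_j)}2-\prod_{j=1}^m\frac{1-\sgn(U\cdot Z_j)}2\Big)\Big].
\]
After expansion of the products, Proposition~\ref{prop:signed} applies to each term with $G=D$. This proves case (B). Lemma~\ref{lem:spline} gives $\E\sgn(u\cdot Z)=\Phi_0$, and with \eqref{eq:hyper} for $k=1$ we obtain \eqref{eq:B}.

\subsection{Odd moments for $d+2$ points}
Each term of \eqref{eq:radon} is positively homogeneous in each row of $M$. By \eqref{eq:radial} we may replace the rows by exponential vectors, at the cost of a rational factor for each term. By Lemma~\ref{lem:sign}, $v_{d+1}^{(k)}(T_d)$ is then a rational combination of the numbers
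\begin{equation}\label{eq:dual}
\E\Big[t^\beta\,\sgn t_j\prod_{i\in B\setminus\{j\}}\sgn t_i^{(j)}\Big],\qquad j\in B=B(\beta).
\end{equation}
The entries of $M$ are now independent, so we may read the matrix by columns. Delete row $j$ and call the columns of the remaining square matrix $Y_1,\dots,Y_d,Z$. They are independent exponential vectors.

By \eqref{eq:split}, $t_j=\pm D\,(U\cdot Z)$ with a nonrandom sign. We may take $t^{(j)}$ to be $U$ with a zero inserted, so the product in \eqref{eq:dual} is constant on each event $\{U\in O_\theta\}$. Row $j$ appears only in $t^\beta$, and integrating it out leaves a polynomial $G$ over $\Q$. Proposition~\ref{prop:signed} with $m=1$ now evaluates \eqref{eq:dual} and shows that it lies in $\Pi_d$. This proves case (C) and completes the proof of Theorem~\ref{thm:main}(i).\qed

\section{Other polytopes}
We prove Theorem~\ref{thm:main}(ii). The case $d=1$ is contained in (i), so let $d\ge2$.

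A \emph{cell} in $\R^r$ is the interior of an $r$-dimensional polytope with rational vertices; for $r=0$ it is a point. A \emph{form} on a cell is an affine function over $\Q$ with no zero in the cell. A \emph{fraction} is a polynomial over $\Q$ divided by a product of forms. The theorem follows at once from the next two propositions.

\begin{proposition}\label{prop:reduce}
In cases {\rm(A)} with $k$ odd, {\rm(B)} and {\rm(C)}, the number $v_n^{(k)}(P_d)$ is a finite sum of integrals of integrable fractions over cells in $\R^{d-1}$.
\end{proposition}

\begin{proposition}\label{prop:polylog}
The integral of an integrable fraction over a cell in $\R^r$ lies in $\cL_r$.
\end{proposition}

\subsection{Reduction to $d-1$ variables}
\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
We apply \eqref{eq:facets} and \eqref{eq:radon} to the vectors $(1,X_i)$, for which $V=d!\,\Delta_n$. Note that $\vol_dP_d$ is rational. All integrals below converge absolutely, since they come from expectations of bounded variables by a change of coordinates.

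\emph{Cases {\rm(A)} and {\rm(B)}.} Write the hyperplane through $X_1,\dots,X_d$ as $\xi\cdot x=s$. Almost surely there is a unique $j$ for which we can normalise $\xi_j=1$ and $|\xi_i|<1$ for $i\ne j$. Let $D_j$ be the determinant of the $d$ vectors $(1,X_c)$ with the $j$th coordinate of $X_c$ removed. When the other coordinates are fixed, the removed ones are a linear function of $s$ and $(\xi_i)_{i\ne j}$ with Jacobian $|D_j|$. Also, $\det((1,x),(1,X_1),\dots,(1,X_d))=\pm D_j(\xi\cdot x-s)$. Put
\[
\Gamma=\mathbb{P}(\xi\cdot X<s),\qquad L[g]=\frac{\partial}{\partial s}\E\big[g(X)\one\{\xi\cdot X<s\}\big].
\]
Taking $o=(1,0)$ in \eqref{eq:facets} and $m=n+1-d$, we obtain
\begin{align*}
(d!)^k\,\E\Delta_d^k&=\sum_j\iint\E|\xi\cdot X-s|^k\;L^{\otimes d}[D_j^{k+1}]\,ds\,d\xi,\\
d!\,\E\Delta_n&=\binom{n+1}d\sum_j\iint s\,\big(\Gamma^m-(1-\Gamma)^m\big)\,L^{\otimes d}[D_j^2]\,ds\,d\xi,
\end{align*}
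where $\xi$ ranges over a $(d-1)$-cube. These formulae hold in any convex body. The first is the Canonical Section Integral in different coordinates.

Triangulate $P_d$ using its vertices. On a simplex with vertices $a_0,\dots,a_d$ we have $\xi\cdot X-s=u\cdot Y/|Y|$, where $u_i=\xi\cdot a_i-s$. Every polynomial is homogeneous in barycentric coordinates after multiplication of its terms by powers of their sum. So \eqref{eq:radial} and Lemma~\ref{lem:spline} express $\E[g(X)(\xi\cdot X-s)_+^r]$, for any polynomial $g$ over $\Q$, through the functions $\mu^r_\alpha(u)$. Their denominators $u_i-u_{i'}=\xi\cdot(a_i-a_{i'})$ do not contain $s$.

Cut the cube into cells on which the order of the heights $\xi\cdot a$ of the vertices is fixed. Between consecutive heights, both integrands are polynomials in $s$ whose coefficients are fractions in $\xi$. Outside the range of the heights they vanish. Integrating over $s$ leaves a fraction on each cell.

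\emph{Case {\rm(C)}.} By \eqref{eq:radon} and Lemma~\ref{lem:sign} it is enough to treat \eqref{eq:dual}, now with rows $(1,X_i)$. Integrate out the point $X_j$, which turns $t^\beta$ into a polynomial $G$ over $\Q$ in the other $d+1$ points. The vector $t^{(j)}$ is the affine dependence among their projections $\bar X_i$ to $\R^{d-1}$. Almost surely exactly one of its coordinates has the largest modulus. Split the expectation accordingly, and relabel so that this coordinate belongs to $X_0$. Then
\[
X_0=\sum_{i=1}^d\lambda_iX_i+ze_d,\qquad\sum_{i=1}^d\lambda_i=1,\quad|\lambda_i|<1 .
\]
The substitution $X_0\mapsto(\lambda_1,\dots,\lambda_{d-1},z)$ has Jacobian $|\bar D|$, where $\bar D=\det((1,\bar X_i))_{i=1}^d$. Moreover $t_j=\pm\bar Dz$ with a nonrandom sign, and the product in \eqref{eq:dual} depends only on the signs of the $\lambda_i$. Fix these signs and the sign of $z$. Up to a rational factor, we must then integrate over $\lambda$ the integral of $G\bar D$ with respect to $X_1,\dots,X_d,z$.

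Put $W_i=\lambda_iX_i$. The inner integrand, including the Jacobian, becomes a polynomial in $(W,z)$ with coefficients in $\Q[\lambda_1^{\pm1},\dots,\lambda_d^{\pm1}]$. Its domain is the polytope
\[
W_i\in\lambda_iP_d,\qquad\sum_iW_i+ze_d\in P_d,\qquad\pm z\ge0 .
\]
These inequalities have fixed rational normals, and their right sides are affine in $\lambda$. Every candidate vertex is therefore an affine function of $\lambda$ over $\Q$. Cut the range of $\lambda$ into cells on which each inequality, evaluated at each candidate vertex, has constant sign. On such a cell the face lattice is constant, so the polytope has a fixed triangulation with vertices affine in $\lambda$. The integral of a monomial over each of its simplices is a polynomial in $\lambda$ over $\Q$. Thus the inner integral is a fraction on each cell.
\end{proof}

\subsection{Integration of fractions}
\begin{proof}[Proof of Proposition~\ref{prop:polylog}]
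The functions of \emph{weight $0$} on a cell are the rational constants. A smooth function $f$ has \emph{weight at most $w$} if its values at rational points lie in $\cL_w$ and
\begin{equation}\label{eq:pure}
df=\sum_\nu f_\nu\,d\log|\ell_\nu|,
\end{equation}
a finite sum with forms $\ell_\nu$ and functions $f_\nu$ of weight at most $w-1$. This property is preserved by pullback along rational affine maps between cells. Let $\cF_w$ be the $\Q$-span of the products of a fraction and a function of weight at most $w$.

We show by induction on $r$ that an integrable $g\in\cF_w$ has integral in $\cL_{w+r}$. For $r=0$ this is the definition. For $r\ge1$, cut the cell into cells
\[
\{(y,x):y\in C,\ a(y)<x<b(y)\},
\]
with $a,b$ affine over $\Q$ and $C$ a cell in $\R^{r-1}$. Each form occurring in $g$, at any depth of \eqref{eq:pure}, is either free of $x$ or a multiple of some $x-c(y)$. After cutting $C$ further, the difference of any two distinct functions among $a,b$ and the $c$'s is a form on $C$. Put $x_*=(a+b)/2$. It suffices to show that $\int_a^bg\,dx$ agrees almost everywhere with an element of $\cF_{w+1}$ on $C$.

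We use one consequence of \eqref{eq:pure} twice. If $f$ has weight at most $w$ and $y$ is rational, then
\begin{equation}\label{eq:line}
f(y,x)\ \text{ is a finite sum of terms }\ \gamma\,I_j(x),\qquad\gamma\in\cL_{w-j},
\end{equation}
where $I_j(x)$ is a $j$-fold iterated integral from $x_*$ to $x$ of differentials $dx/(x-c)$. For rational $x$, an affine substitution shows that $I_j(x)\in\cL_j$.

\emph{Step 1: if $f$ has weight at most $w$, then $J_c[f]=\int_{x_*}^xf\,dx/(x-c)$ has weight at most $w+1$.}
Its values at rational points lie in $\cL_{w+1}$ by \eqref{eq:line}. For the differential, put $\omega=f\,d\log|x-c|$. The homotopy formula gives
\[
dJ_c[f]=\omega-f(y,x_*)\,d\log|x_*-c|-\int_{x_*}^x\big(\iota_{\partial_x}d\omega\big)\,dx .
\]
For $c'\ne c$ we have
\[
d\log|x-c'|\wedge d\log|x-c|=d\log\Big|\frac{x-c'}{x-c}\Big|\wedge d\log|c-c'| .
\]
So $d\omega$ is a rational combination of terms $f_\nu\,d\log|x-c'|\wedge d\log|\ell|$ with $\ell$ free of $x$. Each contributes $J_{c'}[f_\nu]\,d\log|\ell|$ to the last integral. Induction on $w$ completes the step.

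\emph{Step 2: $g$ has a primitive $\tilde g\in\cF_{w+1}$ with respect to $x$.}
Let $g=qf$ with $q$ a fraction. Partial fractions give $q=\partial_x\tilde q+\sum_cq_c(y)/(x-c)$, where $\tilde q$ and the $q_c$ are fractions. Then
\[
qf=\partial_x\Big(\tilde qf+\sum_cq_cJ_c[f]\Big)-\tilde q\,\partial_xf .
\]
The last term lies in $\cF_{w-1}$, and it is zero if $w=0$. Again use induction on $w$. No new forms involving $x$ arise in Steps 1 and 2.

\emph{Step 3: boundary values.} Put $z=x-a(y)$. We claim that a function $f$ of weight at most $w$ has an expansion
\[
f=\sum_{i\ge0}\sum_{j=0}^wf_{ij}(y)\,z^i\log^jz ,
\]
where $f_{ij}\in\cF_w$ and $f_{00}$ has weight at most $w$ on $C$. The series converges for small $z$, locally uniformly in $y$ together with its $y$-derivatives.

By \eqref{eq:pure} and induction on $w$, the derivative $\partial_xf$ has such an expansion with $i\ge-1$, $j\le w-1$ and coefficients in $\cF_{w-1}$. Termwise integration proves everything except the assertion about $f_{00}$. Differentiate in $y$ at fixed $z$ and compare constant terms. This gives
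\[
df_{00}=\sum_\nu(f_\nu)_{00}\,d\log|\ell_\nu(y,a(y))| ,
\]
where the $\ell_\nu$ proportional to $z$ are omitted.

For rational $y$, use \eqref{eq:line}. The shuffle product writes $I_j(x)$ as a polynomial in $\log(z/(x_*-a))$. The coefficient of the $i$th power is a rational combination of $(j-i)$-fold iterated integrals whose last differential is not $dx/(x-a)$. As $z\downarrow0$, these tend to elements of $\cL_{j-i}$ with error $O(z|\log z|^j)$. Since $\log(x_*-a)\in\cL_1$, we get $f_{00}(y)\in\cL_w$. This proves the claim, and the same argument applies at $x=b$.

It follows that $\tilde g$ has expansions at both ends, with finitely many negative powers and with coefficients in $\cF_{w+1}$. For almost every $y$, the function $g(y,\cdot)$ is integrable. Then $\tilde g$ has finite limits at both ends, and these limits must be the constant terms of the expansions. Their difference is $\int_a^bg\,dx$. It lies in $\cF_{w+1}$ and is integrable on $C$ by Fubini's theorem.
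\end{proof}

\section{Final remarks}
Proposition~\ref{prop:signed} allows an arbitrary polynomial $G$. Theorem~\ref{thm:main}(i) therefore remains true when the points have any density on $T_d$ that is a polynomial over $\Q$ in barycentric coordinates, relative to the uniform distribution. Dirichlet distributions with positive integer parameters are an example.

Formula \eqref{eq:coeff} gives the coefficient of each power of $\pi^2$, although we have not carried out the evaluation for $d\ge7$. The values in \cite{Beck} show that the degree allowed by $\Pi_d$ is attained for $3\le d\le6$. We have not proved that it is attained in every dimension.

We also do not know whether $v_n^{(k)}(T_d)\in\Pi_d$ for all $n$ and $k$. The cases not covered are $n=d+1$ with $k$ even, and $n\ge d+2$ with $k\ge2$. They involve products of signs of determinants that our identities do not reduce to a single hyperplane.

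\end{document}
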